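\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the uniqueness of the representation for $G$-martingales with finite variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Song's theorem that rapidly alternating signs
detect every nonzero integral against $d\langle B\rangle$, and hence of
the uniqueness of the representation for $G$-martingales with finite
variation. The proof uses one small convex perturbation of the variance.
\end{abstract}

{\bf MSC-classification}: 60G48, 60G44

\section{Introduction}

Peng [P07] showed that each $\eta\in M^1_G(0,T)$ gives rise to a
$G$-martingale with finite variation, namely
$\int_0^t\eta_sd\langle B\rangle_s-\int_0^t2G(\eta_s)ds$. Song [Song12]
proved that this martingale determines $\eta$. He tested processes
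against the alternating signs
$$\delta_n(s)=\sum_{i=0}^{n-1}(-1)^i1_{]\frac{iT}{n},\frac{(i+1)T}{n}]}(s),
\qquad s\in[0,T].$$
Integrals against $ds$ vanish in the limit under this test, whereas his
main theorem says that
$$d(\eta):=\limsup_{n\to\infty}\hat E\Big[\int_0^T\delta_n(s)\eta_sd\langle B\rangle_s\Big]>0
\quad\mbox{whenever}\quad \hat E\Big[\int_0^T|\eta_s|ds\Big]>0.$$

The proof in [Song12] makes the variance oscillate with
$\delta_n\,{\rm sgn}(\eta)$ while keeping the law of the path on a time
grid exactly unchanged. This requires a density lemma for step controls
in feedback form, a recursive construction of the oscillating control,
and an induction that identifies the two laws. The same tools are used in
[Song19] and [Song26] to obtain separation results for general
non-increasing $G$-martingales. Peng, Song and Zhang [PSZ14] gave a
different proof in the non-degenerate case, valid in any dimension, using
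viscosity solutions of an averaged equation.

We keep Song's oscillation but allow the law to change. Given a variance
process $a$, we move it a small fraction $\lambda$ of the way towards the
upper or the lower variance bound, according to the sign of
$\delta_n\eta$ \emph{along the unperturbed path}. The oscillation then
gains $\lambda$ times a fixed positive amount. The change of path costs
only $o(\lambda)$, uniformly in $n$, so one small $\lambda$ is enough. The
perturbed variance is given by an explicit formula, and $a$ need not be
approximated. The argument covers the degenerate case and gives the
theorem with $\liminf$ in place of $\limsup$.

The statements in Section 3, apart from this last improvement, and the
deduction of the corollaries are due to [Song12]. Convex perturbation of a
control is a standard device from the stochastic maximum principle; see
[Ben82]. Beyond the basic definitions, the only result on $G$-expectation
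that we use is its representation by Denis, Hu and Peng [DHP11].

Section 2 fixes the notation and recalls that representation. Section 3
states the theorem and derives uniqueness from it. The theorem is proved
in Section 4.

\section{Preliminaries}

We refer to [P07, P10] for the following notions. Let $B$ be the canonical
process on $\Omega_T=C_0([0,T];\mathbb R)$, and let $\hat E$ be the
$G$-expectation associated with
$$G(x)=\tfrac12(\overline\sigma^2x^+-\underline\sigma^2x^-),\qquad
0\le\underline\sigma<\overline\sigma<\infty.$$
The space $L_{ip}(\Omega_t)$ consists of the bounded Lipschitz functions
of finitely many values of $B$ on $[0,t]$, and $L^1_G(\Omega_T)$ is the
completion of $L_{ip}(\Omega_T)$ under $\hat E[|\cdot|]$. The quadratic
variation $\langle B\rangle_t$ is the limit in $L^1_G(\Omega_T)$ of the
sums of squared increments of $B$ on $[0,t]$.

\medskip
\noindent{\bf Definition 2.1} $M^0_G(0,T)$ is the space of step processes
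\begin{equation}\label{step}
\eta_s=\sum_{i=0}^{m-1}\xi_i1_{]t_i,t_{i+1}]}(s),\qquad
0=t_0<\dots<t_m=T,\quad \xi_i\in L_{ip}(\Omega_{t_i}).
\end{equation}
Its completion under $\|\eta\|:=\hat E[\int_0^T|\eta_s|ds]$ is
$M^1_G(0,T)$. The integrals $\int_0^t\eta_sds$ and
$\int_0^t\eta_sd\langle B\rangle_s$ are finite sums for step processes,
and extend to bounded linear maps from $M^1_G(0,T)$ to $L^1_G(\Omega_T)$.

\medskip
Let $W$ be a standard Brownian motion on a probability space
$(\Omega^0,{\cal F},P)$, with its augmented filtration, and write $E$ for
the expectation under $P$. Denote by ${\cal A}$ the set of progressively
measurable processes with values in
$[\underline\sigma^2,\overline\sigma^2]$, and put
$$X^a_t=\int_0^t\sqrt{a_s}\,dW_s,\qquad a\in{\cal A}.$$

\noindent{\bf Theorem 2.2} ([DHP11]) Every $\xi\in L^1_G(\Omega_T)$ can be
identified with a Borel function on $\Omega_T$, determined almost surely
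under the law of each $X^a$, and
\begin{equation}\label{rep}
\hat E[\xi]=\sup_{a\in{\cal A}}E[\xi(X^a)].
\end{equation}

\noindent{\bf Remark 2.3} For a step process $\eta$, set
$\eta^a_s=\eta_s(X^a)$. By (\ref{rep}),
\begin{equation}\label{norm}
\|\eta\|=\sup_{a\in{\cal A}}E\int_0^T|\eta^a_s|ds.
\end{equation}
Since $X^a$ has quadratic variation $\int_0^ta_sds$, we also have,
$P$-a.s.,
\begin{equation}\label{int}
\Big(\int_0^t\eta_sds\Big)(X^a)=\int_0^t\eta^a_sds,\qquad
\Big(\int_0^t\eta_sd\langle B\rangle_s\Big)(X^a)=\int_0^t\eta^a_sa_sds.
\end{equation}
By (\ref{norm}), the map $\eta\mapsto\eta^a$ extends to a linear
contraction from $M^1_G(0,T)$ into the progressively measurable elements
of $L^1(ds\times P)$. We always take a progressively measurable version of
$\eta^a$. The identities (\ref{norm}), (\ref{int}) and
$(\delta_n\eta)^a=\delta_n\eta^a$ extend to all $\eta\in M^1_G(0,T)$ by
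continuity.

\section{Main results}

The first statement contains Theorem 3.3 of [Song12]. Its proof is given
in Section 4.

\medskip
\noindent{\bf Theorem 3.1} If $\eta\in M^1_G(0,T)$ and $\|\eta\|>0$, then
$$\liminf_{n\to\infty}\hat E\Big[\int_0^T\delta_n(s)\eta_sd\langle B\rangle_s\Big]>0.$$
In particular, $d(\eta)>0$.

\medskip
\noindent{\bf Theorem 3.2} If $\zeta\in M^1_G(0,T)$, then
$\hat E[\int_0^T\delta_n(s)\zeta_sds]\to0$ as $n\to\infty$.

\medskip
{\bf Proof.} By (\ref{rep}) and (\ref{int}), this follows from Lemma
4.1(ii) below with $g=1$. $\Box$

\medskip
\noindent{\bf Corollary 3.3} Suppose that $\eta,\zeta\in M^1_G(0,T)$ satisfy
$\int_0^t\eta_sd\langle B\rangle_s=\int_0^t\zeta_sds$ for every
$t\in[0,T]$. Then $\|\eta\|=\|\zeta\|=0$.

\medskip
{\bf Proof.} Taking alternating sums of increments gives
$$\int_0^T\delta_n(s)\eta_sd\langle B\rangle_s=\int_0^T\delta_n(s)\zeta_sds.$$
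Theorems 3.1 and 3.2 therefore force $\|\eta\|=0$. Then, for each
$a\in{\cal A}$, the continuous process $\int_0^t\zeta^a_sds$ vanishes by
(\ref{int}). Hence $\zeta^a=0$ almost everywhere, and $\|\zeta\|=0$ by
(\ref{norm}). $\Box$

\medskip
\noindent{\bf Corollary 3.4} Suppose that $\eta,\zeta\in M^1_G(0,T)$ satisfy
$$\int_0^t\eta_sd\langle B\rangle_s-\int_0^t2G(\eta_s)ds
=\int_0^t\zeta_sd\langle B\rangle_s-\int_0^t2G(\zeta_s)ds$$
for every $t\in[0,T]$. Then $\|\eta-\zeta\|=0$.

\medskip
{\bf Proof.} As $G$ is Lipschitz, $2G(\eta)-2G(\zeta)$ belongs to
$M^1_G(0,T)$. Apply Corollary 3.3 to $\eta-\zeta$ and
$2G(\eta)-2G(\zeta)$. $\Box$

\medskip
\noindent{\bf Remark 3.5} Our proof yields the explicit lower bound
(\ref{bound}) below. This differs from the bound
$d(\eta)\ge\varepsilon\hat E_{G_\varepsilon}[\int_0^T|\eta_s|ds]$, with
$G_\varepsilon(x)=G(x)-\frac\varepsilon2|x|$ and
$0<\varepsilon<(\overline\sigma^2-\underline\sigma^2)/2$, which is noted
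in a remark of [Song12] and developed in [PSZ14]. We neither use nor
reprove that bound.

\section{Proof to Theorem 3.1}

We need one lemma. Both of its parts are checked on step processes and
extended by density, as are the related Lemma 3.5 of [Song19] and Theorem
3.4 of [Song12].

\medskip
\noindent{\bf Lemma 4.1} Let $\eta\in M^1_G(0,T)$.

(i) As $\rho\downarrow0$,
$$w_\eta(\rho):=\sup\Big\{E\int_0^T|\eta^a_s-\eta^b_s|ds:\
a,b\in{\cal A},\ |a-b|\le\rho\Big\}\longrightarrow0.$$

(ii) For every bounded measurable process $g$ on $\Omega^0$, as
$n\to\infty$,
$$\sup_{b\in{\cal A}}E\Big|\int_0^T\delta_n(s)g_s\eta^b_sds\Big|\longrightarrow0.$$

{\bf Proof.} By (\ref{norm}), replacing $\eta$ with $\zeta$ changes the
two suprema by at most $2\|\eta-\zeta\|$ and $(\sup|g|)\|\eta-\zeta\|$
respectively, whatever $\rho$ and $n$ are. So we may assume that $\eta$
has the form (\ref{step}), with $|\xi_i|\le C$ for all $i$.

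(i) If $|a-b|\le\rho$, then $(\sqrt a-\sqrt b)^2\le\rho$, and It\^o's
isometry gives $E|X^a_t-X^b_t|\le\sqrt{\rho T}$ for every $t$. Each
$\xi_i$ is a Lipschitz function of finitely many values of the path, so
$w_\eta(\rho)$ is at most a constant times $\sqrt\rho$.

(ii) For every $b\in{\cal A}$,
$$\Big|\int_0^T\delta_n(s)g_s\eta^b_sds\Big|
\le C\sum_{i=0}^{m-1}\Big|\int_{t_i}^{t_{i+1}}\delta_n(s)g_sds\Big|.$$
The right side does not involve $b$ and is bounded by $CT\sup|g|$. It
tends to $0$ at every point of $\Omega^0$, because
$\int_0^T\delta_nf\,ds\to0$ for all $f\in L^1(0,T)$. Indeed, this integral
is at most $T/n$ in absolute value when $f$ is the indicator of an
interval, and such indicators span a dense subspace. Dominated convergence
gives (ii). $\Box$

\medskip
{\bf Proof to Theorem 3.1.} Write
$[\underline\sigma^2,\overline\sigma^2]=[c-r,c+r]$, so that $r>0$. Fix
$a\in{\cal A}$ and $\lambda\in\,]0,1]$, let $\theta={\rm sgn}(\eta^a)$, and
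define
$$a^n=(1-\lambda)a+\lambda(c+r\delta_n\theta).$$
This process is progressively measurable, and it is a convex combination
of two processes with values in $[c-r,c+r]$. Hence $a^n\in{\cal A}$ and
$|a^n-a|\le2r\lambda$. Moreover $a^n=g+\lambda r\delta_n\theta$, where
$g=(1-\lambda)a+\lambda c$ is bounded and does not depend on $n$.

By (\ref{rep}), (\ref{int}) and $\delta_n^2=1$ on $]0,T]$,
\begin{align*}
\hat E\Big[\int_0^T\delta_n(s)\eta_sd\langle B\rangle_s\Big]
&\ge E\int_0^T\delta_n(s)\eta^{a^n}_sa^n_sds\\
&=E\int_0^T\delta_n(s)g_s\eta^{a^n}_sds
+\lambda r\,E\int_0^T\theta_s\eta^{a^n}_sds.
\end{align*}
The first term tends to $0$ by Lemma 4.1(ii). For the second, the
pointwise inequality $\theta\eta^{a^n}\ge|\eta^a|-|\eta^{a^n}-\eta^a|$
gives
$$E\int_0^T\theta_s\eta^{a^n}_sds\ge E\int_0^T|\eta^a_s|ds-w_\eta(2r\lambda)
\qquad\mbox{for all }n.$$
Let $n\to\infty$, and then take the supremum over $a$. By (\ref{norm}),
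\begin{equation}\label{bound}
\liminf_{n\to\infty}\hat E\Big[\int_0^T\delta_n(s)\eta_sd\langle B\rangle_s\Big]
\ge\lambda r\big(\|\eta\|-w_\eta(2r\lambda)\big).
\end{equation}
Since $\|\eta\|>0$, Lemma 4.1(i) shows that the right side is positive for
small $\lambda$. $\Box$

\end{document}
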